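\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Open question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lev}{\mathcal{L}}

\begin{document}

\title{Automaton sizes for diagonals of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we ask how many states an automaton needs in order to compute the diagonal of a rational power series modulo $p^\alpha$.
If the diagonal satisfies a linear recurrence of order $r$ with polynomial coefficients, we show that $O(\alpha\,p^{(r+2)\alpha})$ states suffice.
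Unlike the exponents in earlier bounds, this one involves neither the number of variables nor the degree of the rational function.
For every $r\geq 2$ we prove that $r+2$ is the smallest constant that is valid for all primes.
We also give a second bound, in terms of Newton polytopes, which sharpens the exponent in a recent theorem of Shvets.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $p$ be a prime.
We call $a=(a_n)_{n\geq0}$ a \emph{diagonal sequence} if there are nonzero polynomials $R,Q\in\Z_p[x_1,\dots,x_k]$, with $Q(0,\dots,0)\not\equiv0\bmod p$, such that $a_n$ is the coefficient of $(x_1\cdots x_k)^n$ in $R/Q$.
The Catalan, Motzkin, and Ap\'ery numbers are diagonal sequences for every $p$.

Building on work of Denef and Lipshitz~\cite{DL}, Rowland and Yassawi~\cite[Theorem~2.1]{RY15} constructed a finite automaton that outputs $a_n\bmod p^\alpha$ when it reads the base-$p$ digits of $n$, least significant first.
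How far this method of proving congruences can be pushed depends on the number $K_\alpha$ of states in the minimal automaton.
If $R$ and $Q$ have degree at most $L$ in each variable, their construction gives $K_\alpha\leq p^{\alpha(p^{\alpha-1}L+1)^k}$ \cite[Remark~2.2]{RY15}.
Work of Beukers~\cite{Beukers} and of Rowland and Yassawi~\cite{RY26} lowered this to $p^{O(\alpha^{k+1})}$.
The best general bound we know of is the following.
Let $\Delta_R$ and $\Delta_Q$ be the Newton polytopes of $R$ and $Q$, and let $\one=(1,\dots,1)$.

\begin{theorem}[Shvets~\cite{Shvets}]\label{Shvets}
Let $J$ be the set of $\mu\in\Z^k$ such that
\begin{equation}\label{support}
	\mu+\eta\one\in(1-\varepsilon)\Delta_Q+\varepsilon\Delta_R
\end{equation}
for some $\eta\in[0,1)$ and some $\varepsilon\in(0,1/p]$.
Then $K_\alpha\leq p^{(|J|+1)\alpha-1}+\frac{p^\alpha-1}{p-1}$.
\end{theorem}

Thus $K_\alpha$ is bounded by a power of the modulus, and one would like to know which power is needed.
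All the bounds above depend on the rational function chosen to represent $a$.
In this paper we give an exponent that is read off from the sequence itself.
By a theorem of Lipshitz~\cite{Lipshitz}, every diagonal sequence satisfies a recurrence
\begin{equation}\label{recurrence}
	P_0(n)a_n+P_1(n)a_{n+1}+\dots+P_r(n)a_{n+r}=0\qquad(n\geq0)
\end{equation}
of some \emph{order} $r\geq1$, where $P_0,\dots,P_r\in\Q_p[t]$ and $P_r\neq0$.
Our main result is the following.
Throughout, implied constants may depend on $p$, $R$, $Q$, and the recurrence, but not on $\alpha$.

\begin{theorem}\label{main}
If a diagonal sequence satisfies a recurrence of order $r$, then
\[
	K_\alpha=O\big(\alpha\,p^{(r+2)\alpha}\big).
\]
\end{theorem}

Roughly speaking, a state consists of $r$ residues modulo $p^\alpha$, the last $\alpha$ digits read, and the number of digits read modulo a period of size about $p^\alpha$.
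One might expect the last ingredient to be superfluous, which would give the exponent $r+1$.
In fact all three are needed.

\begin{theorem}\label{sharp}
Let $r\geq2$ and $p>2r+1$.
There are a diagonal sequence satisfying a recurrence of order $r$ and a constant $C>0$ such that, for all $\alpha\geq1$,
\[
	K_\alpha\geq C\,p^{(r+2-\log_p2)\alpha}.
\]
In particular, $r+2$ cannot be replaced in Theorem~\ref{main} by a smaller number depending only on $r$.
\end{theorem}

When $Q$ is small, a bound of the type in Theorem~\ref{Shvets} can be better than Theorem~\ref{main}.
We improve the exponent in that setting as well, by showing that one value of $\eta$ at a time is enough.
For irrational $\eta\in(0,1)$, let $J_\eta$ be the set of $\mu\in\Z^k$ that satisfy \eqref{support} for all sufficiently small $\varepsilon>0$.

\begin{theorem}\label{polytope}
If $N\geq1$ and $|J_\eta|\leq N$ for all irrational $\eta\in(0,1)$, then $K_\alpha=O(p^{(N+1)\alpha})$.
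\end{theorem}

Each $J_\eta$ is a subset of $J$.
It is also contained in $\Delta_Q-\eta\one$, so $|J_\eta|\leq\prod_i\deg_{x_i}Q$ whatever the numerator is.
For instance, if both Newton polytopes are the cube $[0,L]^k$, the exponent drops from $(L+1)^k+1$ to $L^k+1$.
Our improvements concern the growth in $\alpha$; unlike Theorem~\ref{Shvets}, they come with unspecified constant factors.

In Section~\ref{polytope section} we prove Theorem~\ref{polytope} and apply it to two examples.
In Section~\ref{recurrence section} we prove Theorem~\ref{main}, and we exhibit sequences for which it gives the exponent $4$ while Theorem~\ref{Shvets} gives an arbitrarily large exponent for every choice of $R/Q$.
Finally, in Section~\ref{sharp section} we prove Theorem~\ref{sharp}.

\subsection{Kernels and the Cartier operator}\label{notation}

A \emph{word} is a string $w=c_{e-1}\cdots c_1c_0$ of base-$p$ digits, with leading zeros allowed.
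Its length is $|w|=e$ and its value is $[w]=\sum_ic_ip^i$.
For a digit $c$, the \emph{Cartier operator} $\Lambda_c$ acts on sequences and on power series in $x=(x_1,\dots,x_k)$ by
\[
	\Lambda_c(b_n)_{n\geq0}=(b_{pn+c})_{n\geq0},
	\qquad
	\Lambda_c\sum_\mu b_\mu x^\mu=\sum_\mu b_{p\mu+c\one}\,x^\mu.
\]
These two actions are compatible with taking diagonals, and $\Lambda_c(F(x)G(x^p))=\Lambda_c(F(x))\,G(x)$.
Let $\Lambda_w=\Lambda_{c_{e-1}}\circ\dots\circ\Lambda_{c_0}$, so that $\Lambda_{wv}=\Lambda_w\Lambda_v$ and $\Lambda_wa=(a_{p^{|w|}n+[w]})_{n\geq0}$.

\begin{definition}
The \emph{$e$th level} of $a$ modulo $p^\alpha$ is $\lev_e=\{\Lambda_wa\bmod p^\alpha:|w|=e\}$.
\end{definition}

The union of the levels is the $p$-kernel of $a\bmod p^\alpha$.
Its elements are the states of the minimal automaton that is insensitive to leading zeros (see \cite[Theorem~6.6.2]{AS} and its proof), so $K_\alpha=|\bigcup_{e}\lev_e|$.

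For a polytope $\Pi\subset\mathbb{R}^k$, let $B(\Pi)\subseteq\Z_p\llbracket x\rrbracket$ be the $\Z_p$-module of all series
\[
	\sum_{i\geq0}\frac{p^iS_i}{Q^{i+1}},
	\qquad\text{where $S_i\in\Z_p[x]$ has its exponents in $\Pi+i\Delta_Q$}.
\]
Expansions of this shape appear in \cite{BV} and \cite{RY26}, and the computation in the next proof is that of Beukers~\cite[Section~2]{Beukers}.

\begin{lemma}\label{module}
Let $c$ be a digit, and let $\Pi'=\frac1p(\Pi+(p-1)\Delta_Q-c\one)$.
Then $\Lambda_cB(\Pi)\subseteq B(\Pi')$, and the image of $\Lambda_cB(\Pi)$ in $B(\Pi')/pB(\Pi')$ has at most $p^{|\Pi\cap\Z^k|}$ elements.
\end{lemma}

\begin{proof}
Write $Q(x)^p=Q(x^p)-pG(x)$, where $G\in\Z_p[x]$ has its exponents in $p\Delta_Q$.
With $t=\lceil(i+1)/p\rceil$, the binomial expansion of $(Q(x^p)-pG)^{-t}$ gives
\[
	\Lambda_c\left(\frac{p^iS_i}{Q^{i+1}}\right)
	=p^{i+1-t}\sum_{s\geq0}\binom{t+s-1}{s}\frac{p^{t+s-1}\Lambda_c(S_iQ^{pt-i-1}G^s)}{Q^{t+s}}.
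\]
The exponents of $S_iQ^{pt-i-1}G^s$ lie in $\Pi+(p(t+s)-1)\Delta_Q$, so those of its image under $\Lambda_c$ lie in $\Pi'+(t+s-1)\Delta_Q$.
Each power of $Q$ arises from only finitely many $i$, so the inclusion follows.
If $i\geq1$ then $i+1-t\geq1$.
Hence modulo $pB(\Pi')$ the image is spanned by the series $\Lambda_c(x^\mu/Q)$ with $\mu\in\Pi\cap\Z_{\geq0}^k$.
\end{proof}

Let $B=B([-1,L]^k)$.
This module contains $R/Q$, and by Lemma~\ref{module} it is stable under every $\Lambda_c$.
Two endomorphisms of $B$ are \emph{congruent modulo $p^\beta$} if their difference maps $B$ into $p^\beta B$.

\begin{lemma}\label{finite}
The operators $\Lambda_w$ induce only finitely many maps on $B/pB$.
Moreover, if $\Lambda_u^2\equiv\Lambda_u\bmod p$, then $\Lambda_u^{tp^{\alpha-1}}\equiv\Lambda_u^{p^{\alpha-1}}\bmod p^\alpha$ for all $t\geq1$.
\end{lemma}

\begin{proof}
On $B/pB$ each $\Lambda_c$ has finite image.
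For nonempty $w$, the map $\Lambda_w$ vanishes on $\bigcap_c\ker\Lambda_c$, which has finite index, and takes values in the finite set $\bigcup_c\operatorname{im}\Lambda_c$.
There are finitely many such linear maps.

Since $B$ is torsion-free, the binomial theorem shows that commuting endomorphisms with $X\equiv Y\bmod p^i$, where $i\geq1$, satisfy $X^p\equiv Y^p\bmod p^{i+1}$.
Apply this $\alpha-1$ times, starting from $\Lambda_u^t\equiv\Lambda_u\bmod p$.
\end{proof}

\section{Counting states using Newton polytopes}\label{polytope section}

In this section we prove Theorem~\ref{polytope}.
The polytopes $\Pi_v$ below are taken from Shvets~\cite{Shvets}, as is the principle that each of the last $\alpha$ digits costs one factor of $p$ per lattice point.
Counting a sparse set of words separately goes back to Bridy~\cite{Bridy}, and is done modulo $p^\alpha$ in \cite{RY26} and, for one family of quadratic series, in \cite{Shvets}.
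What we add is a description of the exceptional words that works for every $R/Q$.

\begin{proof}[Proof of Theorem~\ref{polytope}]
For a word $v$ of length $e$, let
\[
	\Pi_v=p^{-e}\big(\Delta_R+(p^e-1)\Delta_Q-[v]\one\big).
\]
By Lemma~\ref{module} we have $\Lambda_cB(\Pi_v)\subseteq B(\Pi_{cv})$, and therefore $\Lambda_v(R/Q)\in B(\Pi_v)$.

Let $m_R(\nu)$ and $m_Q(\nu)$ be the maxima of $\langle\nu,\cdot\rangle$ on $\Delta_R$ and $\Delta_Q$, and let $\kappa_\nu=m_R(\nu)-m_Q(\nu)$.
Choose a finite set $\mathcal V\subset\Z^k$ containing generators for every cone in the normal fan of $\Delta_R+\Delta_Q$.
For all $s,t\geq0$, the polytope $s\Delta_R+t\Delta_Q$ is cut out by the inequalities $\langle\nu,\cdot\rangle\leq s\,m_R(\nu)+t\,m_Q(\nu)$ with $\nu\in\mathcal V$.
Hence $\mu\in\Z^k$ lies in $\Pi_v+i\Delta_Q$ if and only if
\begin{equation}\label{floors}
	\langle\nu,\mu\rangle\leq(i+1)m_Q(\nu)+\big\lfloor\varepsilon\kappa_\nu-\eta\langle\nu,\one\rangle\big\rfloor
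	\qquad\text{for all }\nu\in\mathcal V,
\end{equation}
where $\varepsilon=p^{-e}$ and $\eta=[v]/p^e$.
These floors are bounded, so there are only finitely many distinct modules $B(\Pi_v)$.

Let $M\geq1$ be a common multiple of the nonzero numbers $\langle\nu,\one\rangle$, and let $C=M\max_\nu|\kappa_\nu|$.
Call $v$ \emph{exceptional} if $M[v]\equiv b\bmod p^{|v|}$ for some integer $b$ with $-C\leq b\leq C$.
The empty word is exceptional, and if $wv$ is exceptional then so is $v$.

Suppose that $v$ is not exceptional.
Then $p^e>|\kappa_\nu|$ for all $\nu$, and when $\langle\nu,\one\rangle\neq0$ the distance from $[v]\langle\nu,\one\rangle$ to $p^e\Z$ exceeds $|\kappa_\nu|$.
So the floors in \eqref{floors} do not change if we replace $\eta$ by a nearby irrational number and $\varepsilon$ by any smaller positive number.
For $i=0$, the inequalities \eqref{floors} are equivalent to \eqref{support}.
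It follows that $|\Pi_v\cap\Z^k|\leq N$.

Now let $w=c_{\alpha-1}\cdots c_0$ and $w_s=c_{s-1}\cdots c_0$, with $v$ still not exceptional.
Let $B_0=B(\Pi_v)$, and for $0\leq s<\alpha$ let $B_{s+1}$ be the kernel of the map
\[
	B_s\to B(\Pi_{w_{s+1}v})/pB(\Pi_{w_{s+1}v}),
	\qquad
	F\mapsto\Lambda_{c_s}(p^{-s}\Lambda_{w_s}F).
\]
This map is defined because, by induction, $\Lambda_{w_s}B_s\subseteq p^sB(\Pi_{w_sv})$.
Since $w_sv$ is not exceptional, Lemma~\ref{module} shows that its image has at most $p^N$ elements.
Thus $B_\alpha$ has index at most $p^{N\alpha}$ in $B_0$, and $\Lambda_wB(\Pi_v)$ has at most $p^{N\alpha}$ elements modulo $p^\alpha$.
There are $p^\alpha$ words $w$ and finitely many modules $B(\Pi_v)$, so the words $wv$ of this kind give $O(p^{(N+1)\alpha})$ states.

Every other word has the form $wv$ with $|w|\leq\alpha$ and $v$ exceptional.
Apart from a bounded number of leading digits, an exceptional word consists of the lowest digits of one of finitely many rational $p$-adic integers $b/M$.
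These have eventually periodic expansions, so $v=v'u^tv''$ with $(v',u,v'')$ taken from a finite list.
By Lemma~\ref{finite}, after replacing $u$ by a power and enlarging the list, we may assume that $\Lambda_u^2\equiv\Lambda_u\bmod p$.
The same lemma then shows that $\Lambda_u^t$ takes at most $2p^{\alpha-1}$ values modulo $p^\alpha$.
So the remaining words give $O(p^{2\alpha})$ states, which suffices since $N\geq1$.
\end{proof}

\begin{example}
The Motzkin numbers are the diagonal of $(1-y^2)/(1-x(1+y+y^2))$, and Theorem~\ref{Shvets} gives $K_\alpha=O(p^{3\alpha})$ \cite{Shvets}.
Here $\Delta_Q$ is the triangle with vertices $(0,0)$, $(1,0)$, $(1,2)$.
For $0<\eta<1$ the only lattice point in $\Delta_Q-\eta\one$ is the origin, so $K_\alpha=O(p^{2\alpha})$ for every prime $p$.
\end{example}

\begin{example}
Let $p=2$, and consider the power series root of $x^2y^2+(1+x+x^2)y+x^2$.
Furstenberg's formula~\cite{Fur} represents it as a diagonal for which $\Delta_Q$ has vertices $(0,0)$, $(2,1)$, $(2,3)$.
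Theorem~\ref{Shvets} gives $O(2^{6\alpha})$, and Shvets shows by a separate argument that $\log_2K_\alpha\sim3\alpha$.
Since $J_\eta\subseteq\{(0,0),(1,1)\}$, Theorem~\ref{polytope} gives the correct exponent $3$ directly.
\end{example}

\section{Counting states using a recurrence}\label{recurrence section}

In this section we prove Theorem~\ref{main}.
Set $a_n=0$ for $n<0$.
After multiplying \eqref{recurrence} by $(n+1)\cdots(n+r)$, we may assume that it holds for all $n\in\Z$.
Let $d\geq1$ be an upper bound for the degrees of $P_0,\dots,P_r$.

\begin{definition}
A set of sequences over $\Z/p^\alpha\Z$ is \emph{thin} if the module it generates has at most $p^{r\alpha}$ elements.
\end{definition}

We will cover the kernel by $O(\alpha\,p^{2\alpha})$ thin sets.

\subsection{Blocks of consecutive terms}

Garrabrant and Pak~\cite{GP} used the local constancy of the coefficients of a recurrence to restrict the blocks that occur in its solutions modulo $2$.
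We apply this idea to the maximal minors of a long stretch of the recurrence.
Let $|\cdot|_p$ be the $p$-adic absolute value on $\overline{\Q}_p$.

\begin{lemma}\label{blocks}
For all $e,m\geq0$, there are at most $2dp^{\alpha-1}$ words $w$ of length $m$ for which $\Lambda_w\lev_e$ is not thin.
\end{lemma}

\begin{proof}
Let $q=p^{e+m}$ and $\ell=2p^e$.
For $j\in\Z$ let $\rho_j=(a_{qn+j}\bmod p^\alpha)_{n\geq0}$, so that
\[
	\Lambda_w\lev_e=\{\rho_j:p^e[w]\leq j<p^e([w]+1)\}.
\]
A set of at most $r$ sequences is thin, so we may assume that $\ell>r$.

The recurrence gives an $(\ell-r)\times\ell$ band matrix $T(t)$ over $\Q_p[t]$ such that $T(y)$ annihilates the vector $(a_y,\dots,a_{y+\ell-1})$ for every $y\in\Z$.
Let $F_1,\dots,F_D$ be its maximal minors.
They have degree at most $d\ell$, and one of them is the nonzero polynomial $\prod_{i=0}^{\ell-r-1}P_r(t+i)$.
Let $\zeta_1,\dots,\zeta_D$ be a $\Z_p$-basis of the ring of integers in the unramified extension of $\Q_p$ of degree $D$.
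Then
\begin{equation}\label{norm}
	\Big|\sum_ib_i\zeta_i\Big|_p=\max_i|b_i|_p\qquad\text{for all }b_1,\dots,b_D\in\Q_p.
\end{equation}
The polynomial $G=\sum_i\zeta_iF_i$ is nonzero and has at most $d\ell$ roots in $\overline{\Q}_p$.

Call a residue class modulo $q$ \emph{singular} if it contains an integer $y$ with $|y-\xi|_p<p^\alpha|q|_p$ for some root $\xi$ of $G$.
Two such integers $y,y'$ belonging to the same root satisfy $|y-y'|_p\leq p^{\alpha-1}|q|_p$.
So each root accounts for at most $p^{\alpha-1}$ classes, and at most $d\ell p^{\alpha-1}$ classes are singular.

Suppose that the class of $y$ is not singular, and let $y'\equiv y\bmod q$.
Then $G(y)\neq0$, and $\big|\frac{y'-\xi}{y-\xi}-1\big|_p\leq p^{-\alpha}$ for every root $\xi$.
Hence $|G(y')-G(y)|_p\leq p^{-\alpha}|G(y)|_p$.
Number the minors so that $|F_1(y)|_p$ is largest.
By \eqref{norm},
\[
	|F_i(y')-F_i(y)|_p\leq p^{-\alpha}|F_1(y)|_p\qquad\text{for all }i.
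\]
So the ratios $F_i(y')/F_1(y')$ are $p$-adic integers whose residues modulo $p^\alpha$ do not depend on $y'$.
Cramer's rule expresses each entry of $(a_{y'},\dots,a_{y'+\ell-1})$ as a linear combination of the $r$ entries whose columns are omitted from $F_1$, with these ratios as coefficients up to sign.
Taking $y'=qn+y$ for all $n\geq0$, we find that $r$ of the sequences $\rho_y,\dots,\rho_{y+\ell-1}$ generate the others.

Consequently, if $\Lambda_w\lev_e$ is not thin, then each of the $p^e$ integers $y$ with $p^e([w]-1)<y\leq p^e[w]$ lies in a singular class.
As $w$ varies, all these classes are distinct.
The number of such $w$ is therefore at most $d\ell p^{\alpha-1}/p^e=2dp^{\alpha-1}$.
\end{proof}

\begin{lemma}\label{cover}
For all $e,m\geq0$, there is a family of at most $1+2dmp^\alpha$ thin modules such that each thin set $\Lambda_w\lev_e$ with $|w|=m$ is contained in one of them.
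In particular, $|\lev_m|\leq(1+2dmp^\alpha)p^{r\alpha}$.
\end{lemma}

\begin{proof}
For a word $w'$ of length $s\leq m$, let $X_{w'}=\Lambda_{w'}\lev_{e+m-s}$.
If $w'$ is a prefix of $w$, then $X_w\subseteq X_{w'}$.
Given $w$ with $X_w$ thin, take the shortest prefix $w'$ for which $X_{w'}$ is thin.
Either $w'$ is empty, or $w'=w''c$ where $c$ is a digit and $X_{w''}$ is not thin.
By Lemma~\ref{blocks} there are at most $1+m\cdot2dp^{\alpha-1}\cdot p$ such words $w'$, and we take the modules generated by the corresponding sets $X_{w'}$.
The last statement is the case $e=0$, in which each $\Lambda_w\lev_0$ is a single sequence.
\end{proof}

\subsection{Repeating factors of a word}

Two tasks remain: to handle the words that Lemma~\ref{blocks} leaves out, and to compare different levels.
For both we use the module $B$ to replace a word by longer ones.
We must also keep track of the position of a word relative to the rational singularities of the recurrence.

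Let $Z=\{z\in\Q\cap\Z_p:P_r(z-r)=0\}$.
For $y\in\Z_p$, let $\lfloor y/p^e\rfloor$ be the $p$-adic integer obtained by deleting the lowest $e$ digits of $y$.
The \emph{carry} of a word $v$ is
\[
	\sigma(v)=\left(\left\lfloor\frac{z-[v]-1}{p^{|v|}}\right\rfloor\right)_{z\in Z}.
\]
If $|v|=e$, then the entry at $z$ equals $\lfloor z/p^e\rfloor$ when $[v]<(z\bmod p^e)$, and is one less otherwise.
This has two consequences.
First, the set $\mathcal C$ of all carries is finite, since each $z$ is rational.
Second,
\begin{equation}\label{no singularity}
	\parbox{0.8\textwidth}{if two words of length $e$ with values $j'<j''$ have the same carry, then no $z\in Z$ is congruent modulo $p^e$ to an integer $j$ with $j'<j\leq j''$.}
\end{equation}
Since $\sigma(cv)=\lfloor(\sigma(v)-c)/p\rfloor$ entrywise, words act on $\mathcal C$.

Call a nonempty word $u$ \emph{idempotent} if $uu$ and $u$ act in the same way both on $B/pB$ and on $\mathcal C$.
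By Lemma~\ref{finite}, words induce only finitely many pairs of actions.
A standard argument now gives a constant $\ell_0$, independent of $\alpha$, such that every word of length $\ell_0$ has an idempotent factor.
Namely, color each pair of positions in a word by the action of the factor between them, and use Ramsey's theorem to find a monochromatic triangle.

A word of length at least $\beta\ell_0$ can therefore be written as $v=v_0u_1v_1\cdots u_\beta v_\beta$, where each $u_i$ is idempotent and $|u_i|\leq\ell_0$.
Fix positive integers $t_1,\dots,t_\beta$.
For $I\subseteq\{1,\dots,\beta\}$, let $v_I$ be the word obtained by replacing $u_i$ with $u_i^{1+t_i}$ for each $i\in I$.
Then $\sigma(v_I)=\sigma(v)$, and
\begin{equation}\label{pump}
	\sum_I(-1)^{|I|}\Lambda_{v_I}
	=\Lambda_{v_0}(\Lambda_{u_1}-\Lambda_{u_1}^{1+t_1})\Lambda_{v_1}\cdots(\Lambda_{u_\beta}-\Lambda_{u_\beta}^{1+t_\beta})\Lambda_{v_\beta}
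	\equiv0\mod p^\beta,
\end{equation}
because each of the $\beta$ differences vanishes modulo $p$.
The term $I=\varnothing$ is $\Lambda_v$.
For the same reason, \eqref{pump} remains true on the tensor power $B^{\otimes(r+1)}$ when each $\Lambda_w$ is replaced by $\Lambda_w^{\otimes(r+1)}$.

For $\sigma\in\mathcal C$, let $V_{e,\sigma}$ be the module generated by the sequences $\Lambda_va\bmod p^\alpha$ with $|v|=e$ and $\sigma(v)=\sigma$.

\begin{lemma}\label{levels}
Let $P=\ell_0!\,p^{\alpha-1}$.
If $e\geq\alpha\ell_0$ and $t\geq\alpha$, then $V_{e,\sigma}\subseteq V_{e+tP,\sigma}$.
\end{lemma}

\begin{proof}
Let $|v|=e$ and $\sigma(v)=\sigma$.
Apply \eqref{pump} with $\beta=\alpha$ and all $t_i=p^{\alpha-1}$.
This writes $\Lambda_v$ modulo $p^\alpha$ as a signed sum of the operators $\Lambda_{v_I}$ with $I\neq\varnothing$.
By Lemma~\ref{finite}, in each term separately we may change the $t_i$ to any positive multiples of $p^{\alpha-1}$.
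Given $I$, write $t=\sum_{i\in I}s_i$ with all $s_i\geq1$, and take $t_i=s_iP/|u_i|$.
Then $v_I$ has length $e+tP$ and carry $\sigma$.
Applying the operators to $R/Q$ and taking diagonals finishes the proof.
\end{proof}

\begin{lemma}\label{deep}
If $|w|=(r+1)\alpha\ell_0$, then $\Lambda_wV_{e,\sigma}$ is thin for all $e$ and $\sigma$.
\end{lemma}

\begin{proof}
Let $\beta=(r+1)\alpha$.
Consider the matrix over $\Z_p$ whose rows are the sequences $\Lambda_{wv}a$ with $|v|=e$ and $\sigma(v)=\sigma$.
We claim that all its minors of size $r+1$ are divisible by $p^\beta$.

Choose $r+1$ rows, given by words with values $j_0<\dots<j_r$, and choose columns $n_0,\dots,n_r$.
For any word $w'$, let
\[
	D(w')=\det\big(a_{y_t+j_s}\big)_{0\leq s,t\leq r},
	\qquad\text{where }y_t=p^e\big([w']+p^{|w'|}n_t\big).
\]
The chosen minor is $D(w)$.
Since the determinant is multilinear in the rows, $D(w')$ is obtained by applying $\Lambda_{w'}^{\otimes(r+1)}$ to a fixed element of $B^{\otimes(r+1)}$ and then applying a fixed linear map to $\Z_p$.
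Hence \eqref{pump} gives
\begin{equation}\label{minors}
	\sum_I(-1)^{|I|}D(w_I)\equiv0\mod p^\beta.
\end{equation}

Fix $I\neq\varnothing$, and let $t_1=\dots=t_\beta$ tend to infinity.
The integers $y_0,\dots,y_r$ attached to $w_I$ all converge to the same $y\in p^e\Z_p$.
The digits of $y$ eventually repeat the rightmost $u_i$ with $i\in I$, so $y$ is rational.
Every limit point $(X_j)$ of one of the vectors $(a_{y_t+j})_{j_0\leq j\leq j_r}$ satisfies
\[
	\sum_{i=0}^rP_i(y+j-r)X_{j-r+i}=0\qquad\text{for }j_0+r\leq j\leq j_r.
\]
Here $P_r(y+j-r)\neq0$, since otherwise $y+j\in Z$, contrary to \eqref{no singularity}.
So the solutions of this system form a space of dimension $r$, and any $r+1$ limit points are linearly dependent.
By compactness, $D(w_I)\to0$.
Now \eqref{minors} gives $D(w)\equiv0\bmod p^\beta$, as claimed.

The module $\Lambda_wV_{e,\sigma}$ is finite, so restriction to a suitable finite set of columns is injective on it.
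Let $\delta_1\mid\delta_2\mid\cdots$ be the diagonal entries in the Smith normal form of the resulting finite matrix, extended by zeros.
By the claim, $p^{(r+1)\alpha}$ divides $\delta_1\cdots\delta_{r+1}$, so $p^\alpha$ divides $\delta_{r+1}$.
Thus the row module modulo $p^\alpha$ is generated by $r$ elements.
\end{proof}

\subsection{The number of states}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m=(r+1)\alpha\ell_0$, and let
\[
	Y_e=\bigcup_{|w|=m}\ \bigcup_{\sigma\in\mathcal C}\Lambda_wV_{e,\sigma},
\]
so that $\lev_{e+m}\subseteq Y_e$.
The words $w$ for which $\Lambda_w\lev_e$ is thin contribute subsets of the modules in Lemma~\ref{cover}.
By Lemma~\ref{blocks} there are at most $2dp^{\alpha-1}$ other words, and by Lemma~\ref{deep} each of them contributes at most $|\mathcal C|$ thin modules.
Hence $|Y_e|\leq W$ for every $e$, where
\[
	W=\big(1+2dmp^\alpha+2d|\mathcal C|p^{\alpha-1}\big)p^{r\alpha}=O\big(\alpha\,p^{(r+1)\alpha}\big).
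\]
Lemma~\ref{cover} also gives $|\lev_e|\leq W$ for $e<m$, so every level has at most $W$ elements.

By Lemma~\ref{levels}, $Y_e\subseteq Y_{e+tP}$ whenever $e\geq\alpha\ell_0$ and $t\geq\alpha$.
Consider the sets $Y_e$ with $e\geq\alpha\ell_0$ in a fixed residue class modulo $P$.
Any finitely many of them lie in a single $Y_{e'}$, so the union of all of them has at most $W$ elements.
Adding the levels below $m+\alpha\ell_0$, we obtain
\[
	K_\alpha\leq(P+m+\alpha\ell_0)\,W=O\big(\alpha\,p^{(r+2)\alpha}\big).\qedhere
\]
\end{proof}

In the next example and in Section~\ref{sharp section} we use Furstenberg's formula~\cite{Fur}, in the form given in \cite[Section~2]{RY15}: if $f\in x\Z_p\llbracket x\rrbracket$ is a root of $A(x,y)\in\Z_p[x,y]$ and $\frac{\partial A}{\partial y}(0,0)$ is a unit, then the coefficients of $f$ form a diagonal sequence.

\begin{example}
Let $p\neq3$, $T\geq2$, $g=1+x+x^2$, and $f=g^{1/(1-p^T)}$.
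Since $f-1$ is a root of $(1+y)^{p^T-1}g-1$, the coefficients of $f$ form a diagonal sequence.
The equation $(1-p^T)gf'=g'f$ gives a recurrence of order $2$, so $K_\alpha=O(\alpha\,p^{4\alpha})$ for every $T$.

On the other hand, $f=gf^{p^T}$, so $\Lambda_0^ef\equiv\Lambda_0^e(g)\,f^{p^{T-e}}\bmod p$ for $1\leq e\leq T$.
By Eisenstein's criterion, $f\bmod p$ has degree $p^T-1$ over $\F_p(x)$, so these $T$ series are linearly independent.
For any representation of $f$ as the diagonal of $R/Q$, Lemma~\ref{module} puts them in the span of the diagonals of $x^\mu/Q$ with $\mu\in J$.
Hence $|J|\geq T$, and the exponent in Theorem~\ref{Shvets} is at least $T+1$.
\end{example}

\section{Sequences with large automata}\label{sharp section}

In this section we prove Theorem~\ref{sharp}.
Fix $r\geq2$ and a prime $p>2r+1$.
Let $(\beta)_n=\beta(\beta+1)\cdots(\beta+n-1)$.

\subsection{The construction}

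To make the automaton count the digits it has read, we use the following classical theorem.
Let $F_e(X)=\sum_{n<p^e}\big((\tfrac12)_n/n!\big)^2X^n$.

\begin{theorem}[Dwork~\cite{Dwork}]\label{Dwork}
Let $z\in\Z_p$ satisfy $z^{p-1}=1$ and $z\neq1$, and suppose that $F_1(z)$ is a unit.
Then every $F_e(z)$ is a unit, and $F_{e+1}(z)/F_e(z)$ converges to a limit $\omega$.
Up to sign, $\omega$ is the unit eigenvalue of Frobenius on the elliptic curve $y^2=x(x-1)(x-z)$ over $\F_p$.
\end{theorem}

The complex conjugates of $\omega$ have absolute value $\sqrt p$, so $\omega$ is not a root of unity.
Its order modulo $p^\alpha$ is therefore at least a positive constant times $p^\alpha$.

The polynomial $F_1\bmod p$ has degree $\frac{p-1}2$, and $r+\frac{p-1}2<p-1$.
So we can fix $z$ as in Theorem~\ref{Dwork} such that $z\not\equiv4,6,\dots,2r\bmod p$.
For $1\leq i\leq r-1$ let $\beta_i=\frac{p-1-i}{p-1}$, and define
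\[
	h_0(n)=z^n\left(\frac{(\frac12)_n}{n!}\right)^2,
	\qquad
	h_i(n)=\frac{(\beta_i)_n}{n!},
	\qquad
	H(n)=\sum_{t=0}^{n-1}h_0(t).
\]
Our sequence is
\begin{equation}\label{example}
	a_n=h_1(n)\big(1+H(n)\big)+h_2(n)+\dots+h_{r-1}(n).
\end{equation}

The numbers $\frac12,\beta_1,\dots,\beta_{r-1}$ all have the form $\beta=\frac c{p-1}$ with $\frac{p-1}2\leq c\leq p-2$.
For such $\beta$, the series $\sum_{n\geq1}\frac{(\beta)_n}{n!}x^n$ is a root of $(1+y)^{p-1}(1-x)^c-1$, so $(\beta)_n/n!$ is a diagonal sequence.
Suppose that $U(x)$ and $V(y)$ are rational series in disjoint sets of variables, and let $X$ and $Y$ be the products of the variables in each set.
Then the diagonals of $UV$, of $\frac U{1-Y}+\frac V{1-X}$, and of $\frac{XU}{1-X}$ are the termwise product, the sum, and the partial sums of the original diagonals.
Hence \eqref{example} is a diagonal sequence.

Each of $a_n,\dots,a_{n+r}$ is a linear combination of the $r$ sequences $h_1(1+H)$, $h_0h_1$, $h_2,\dots,h_{r-1}$, with coefficients that are rational functions of $n$.
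So $a$ satisfies a recurrence of order at most $r$, and after shifting $n$ it satisfies one of order $r$.

We will need Morita's function $\Gamma_p:\Z_p\to\Z_p^\times$; see \cite[Section~7.1]{Robert}.
The ratio $\Gamma_p(y+1)/\Gamma_p(y)$ is $-y$ if $y$ is a unit and $-1$ otherwise, and $|\Gamma_p(y)-\Gamma_p(y')|_p\leq|y-y'|_p$.
Moreover, the $p$-adic logarithm $\log\Gamma_p$ is given by a convergent power series on $p\Z_p$, and hence on each residue class modulo $p$.

Let $\beta=\frac c{p-1}$, so that $\beta+c=p\beta$.
If the last digit of $y$ is at most $c$ and $n=\lfloor y/p\rfloor$, then separating the factors divisible by $p$ gives
\begin{equation}\label{digit}
	\frac{(\beta)_y}{y!}=\Phi_\beta(y)\,\frac{(\beta)_n}{n!},
	\qquad\text{where }
	\Phi_\beta(y)=\frac{\Gamma_p(\beta+y)\,\Gamma_p(1)}{\Gamma_p(\beta)\,\Gamma_p(1+y)}.
\end{equation}
Call a nonnegative integer \emph{low} if all its digits are at most $\frac{p-1}2$.
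By \eqref{digit}, each $h_i(n)$ is a unit when $n$ is low.
Since $\Phi_\beta(p^e)\equiv1\bmod p^e$, the limits $\lambda_i=\lim_{e\to\infty}h_i(p^e)$ exist, and $\lambda_i\equiv h_i(1)\bmod p$.
Thus $\lambda_0\equiv z/4$, and $\lambda_i\equiv i+1$ for $i\geq1$.
By our choice of $z$,
\begin{equation}\label{distinct}
	\lambda_0\lambda_1,\ \lambda_1,\ \lambda_2,\ \dots,\ \lambda_{r-1}\quad\text{are distinct modulo }p.
\end{equation}

For fixed $n$, the quotient $h_i(M+n)/h_i(M)$ is a rational function of $M$ whose value at $0$ is $h_i(n)$.
So, as $M$ tends to $0$ in $\Z_p$ through nonnegative integers,
\begin{equation}\label{split}
	h_i(M+n)-h_i(M)h_i(n)\to0,
	\qquad
	H(M+n)-H(M)-h_0(M)H(n)\to0.
\end{equation}
Finally, choose $E_1<E_2<\cdots$ such that $H(p^{E_t})=F_{E_t}(z)$ converges.
The limit $\tau$ is a unit, and by Theorem~\ref{Dwork}
\begin{equation}\label{phase}
	\lim_{t\to\infty}H(p^{E_t+e})=\omega^e\tau\qquad\text{for every }e\geq0.
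\end{equation}

\subsection{What a state remembers}

Write $\omega-1=p^\nu\omega'$ with $\omega'$ a unit.

\begin{lemma}\label{separate}
Let $e\geq0$, and let $j<p^e$ be low.
The sequence $(a_{p^en+j}\bmod p^{\alpha+\nu})_{n\geq0}$ alone determines the residues modulo $p^\alpha$ of
\[
	\omega^e,\qquad h_1(j),\dots,h_{r-1}(j),\qquad H(j),\qquad h_1(p^e+j).
\]
\end{lemma}

\begin{proof}
For a sequence $F$, write $F^*=(F(p^en+j))_{n\geq0}$.
For $\iota\in\{0,1\}$, define $(T_\iota b)_n=\lim_{t\to\infty}b_{n+p^{E_t+\iota}}$ whenever these limits exist.
The operators $T_\iota$ are linear, preserve congruences, and do not depend on $e$ or $j$.
By \eqref{split} and \eqref{phase},
\[
	T_\iota h_i^*=\lambda_ih_i^*,
	\qquad
	T_\iota(h_1H)^*=\lambda_0\lambda_1(h_1H)^*+\lambda_1\omega^{e+\iota}\tau h_1^*.
\]
Let $\theta=\tau/(\lambda_0-1)$, which is a unit by \eqref{distinct}.
Then
\[
	a^*=\big((h_1H)^*+\omega^{e+\iota}\theta h_1^*\big)+(1-\omega^{e+\iota}\theta)h_1^*+h_2^*+\dots+h_{r-1}^*,
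\]
and $T_\iota$ multiplies these $r$ summands by the respective numbers in \eqref{distinct}.
By Lagrange interpolation, each summand is obtained from $a^*$ by applying a fixed element of $\Z_p[T_\iota]$.
So each summand is determined modulo $p^{\alpha+\nu}$.

Let $A_\iota=(1-\omega^{e+\iota}\theta)h_1^*$.
We have
\[
	\omega A_0-A_1=(\omega-1)h_1^*,
	\qquad
	A_0-A_1=(\omega-1)\omega^e\theta h_1^*.
\]
Hence $h_1^*$ and $\omega^eh_1^*$ are determined modulo $p^\alpha$, and then so is $(h_1H)^*$.
Since $h_1(j)$ is a unit, the lemma follows by evaluating at $n=0$ and $n=1$.
\end{proof}

The next lemma recovers the digits that were read most recently.

\begin{lemma}\label{window}
Fix $e\geq\alpha$, and let $j<p^e$ be low.
Then $h_1(p^e+j)/h_1(j)\bmod p^{\alpha+1}$ determines $\lfloor j/p^{e-\alpha}\rfloor$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{\beta_1}$ and $\delta=\frac1{1-p}$, so that $\beta_1=2+p\delta$.
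For an integer $y\geq0$ with $p\nmid y+1$, the functional equation of $\Gamma_p$ gives
\[
	\Phi(y)=(y+1)\prod_{\substack{2\leq t\leq y+1\\ p\nmid t}}\left(1+\frac{p\delta}t\right).
\]
The residue of $1+p\delta/t$ modulo $p^{s+1}$ depends only on $t\bmod p^s$.
So for each $s\geq1$ there is a unit $\pi_s$, independent of $y$, such that
\begin{equation}\label{ratio}
	\frac{\Phi(y+p^s)}{\Phi(y)}\equiv\left(1+\frac{p^s}{y+1}\right)\pi_s\mod p^{s+1}.
\end{equation}
With $y_s=\lfloor j/p^{e-s}\rfloor$, repeated use of \eqref{digit} gives
\[
	\frac{h_1(p^e+j)}{h_1(j)}=h_1(1)\prod_{s=1}^e\frac{\Phi(y_s+p^s)}{\Phi(y_s)}.
\]
Consider two low integers below $p^e$, and let $s$ be the first index at which their values $y_s$ differ.
These two values then differ modulo $p$.
In the two products, the factors before the $s$th are equal.
By \eqref{ratio}, the later factors are congruent modulo $p^{s+1}$ and the $s$th factors are not.
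All the factors are units, so the products differ modulo $p^{s+1}$.
If $s\leq\alpha$, they therefore differ modulo $p^{\alpha+1}$.
\end{proof}

It remains to show that the other $r$ residues in Lemma~\ref{separate} vary independently.

\begin{lemma}\label{values}
There is a constant $C_1>0$ such that, as $n$ ranges over the low integers, the vector $(h_1(n),\dots,h_{r-1}(n),H(n))$ takes at least $C_1p^{r\alpha}$ values modulo $p^\alpha$.
\end{lemma}

\begin{proof}
Make $(\Z_p^\times)^r\times\Z_p$ into a compact group by setting
\[
	(g_0,\dots,g_{r-1};s)\,(g_0',\dots,g_{r-1}';s')=(g_0g_0',\dots,g_{r-1}g_{r-1}';s+g_0s').
\]
For low $n$, let $\chi(n)=(h_0(n),\dots,h_{r-1}(n);H(n))$.
Let $\mathcal G$ be the closed set of all limits of $\chi(M)$ along sequences of low integers $M$ tending to $0$ in $\Z_p$.
If $n$ and $M$ are low and $M$ is close enough to $0$, then $M+n$ is low.
So \eqref{split} shows that $\mathcal G$ is closed under multiplication.
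Being a nonempty closed subsemigroup of a compact group, $\mathcal G$ is a subgroup.

By \eqref{phase}, $\mathcal G$ contains both $(\lambda_0,\dots,\lambda_{r-1};\tau)$ and $(\lambda_0,\dots,\lambda_{r-1};\omega\tau)$.
Hence it contains $(1,\dots,1;(\omega-1)\tau)$, and therefore $(1,\dots,1;s)$ for every $s\in p^\nu\Z_p$.
It now suffices to prove that the projection of $\mathcal G$ to the coordinates $g_1,\dots,g_{r-1}$ has finite index in $(\Z_p^\times)^{r-1}$.

Suppose not.
The logarithm of this projection is then a $\Z_p$-module of rank less than $r-1$.
So there are $\kappa_1,\dots,\kappa_{r-1}\in\Z_p$, not all zero, such that $\sum_{i\geq1}\kappa_i\log g_i=0$ on $\mathcal G$.
For low $n$, let $\varphi(n)=\sum_{i\geq1}\kappa_i\log h_i(n)$.
By compactness, $\varphi(p^en)\to0$ as $e\to\infty$.
By \eqref{digit} and the analyticity of $\log\Gamma_p$,
\[
	\varphi(pn)-\varphi(n)=\sum_{i\geq1}\kappa_i\log\Phi_{\beta_i}(pn)=\sum_{m\geq1}\psi_mn^m
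\]
for some coefficients $\psi_m$ tending to $0$.
Summing this identity over $n,pn,p^2n,\dots$ shows that $\varphi(n)=\Psi(n)$ for every low $n$, where
\[
	\Psi(X)=-\sum_{m\geq1}\frac{\psi_m}{1-p^m}X^m
\]
converges on all of $\Z_p$.
Both $p^e$ and $p^e+1$ are low, so the identity
\[
	\Psi(X+1)-\Psi(X)=\sum_{i\geq1}\kappa_i\log\frac{X+\beta_i}{X+1}
\]
holds at $X=p^e$ for every $e\geq1$.
Both sides are power series converging on $p\Z_p$, so they are equal as power series.
Differentiating gives
\[
	\Psi'(X+1)-\Psi'(X)=\sum_{i\geq1}\kappa_i\left(\frac1{X+\beta_i}-\frac1{X+1}\right).
\]
After multiplication by $(X+1)\prod_i(X+\beta_i)$, both sides converge on $\Z_p$.
The numbers $1,\beta_1,\dots,\beta_{r-1}$ are distinct, so evaluating at $X=-\beta_i$ gives $\kappa_i=0$ for each $i$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix $\alpha$.
By Lemma~\ref{values}, there is a finite set $\mathcal N$ of at least $C_1p^{r\alpha}$ low integers on which $(h_1,\dots,h_{r-1},H)\bmod p^\alpha$ is injective.
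Consider the triples $(e,y,n)$ in which $n\in\mathcal N$, $y<p^\alpha$ is low, and $e$ ranges over an interval of integers whose length is the order of $\omega$ modulo $p^\alpha$.
Put $M=p^{e-\alpha}y$ and $j=M+n$.
By \eqref{split}, we can place this interval so far out that, for all these triples, $n<p^{e-\alpha}$ and
\begin{equation}\label{final}
	h_i(j)\equiv h_i(M)h_i(n),
	\qquad
	H(j)\equiv H(M)+h_0(M)H(n)\mod p^\alpha.
\end{equation}
In particular, $j$ is low and $j<p^e$.

We claim that the kernel element $(a_{p^et+j}\bmod p^{\alpha+\nu+1})_{t\geq0}$ determines the triple.
Apply Lemma~\ref{separate} with $\alpha+1$ in place of $\alpha$.
The residue of $\omega^e$ determines $e$, and Lemma~\ref{window} then determines $y$.
Thus $M$ is known.
Each $h_i(M)$ is a unit, so \eqref{final} determines $(h_1(n),\dots,h_{r-1}(n),H(n))$ modulo $p^\alpha$, and hence $n$.

There are $(\frac{p+1}2)^\alpha$ choices for $y$.
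So for some constant $C_2>0$ and all $\alpha\geq1$,
\[
	K_{\alpha+\nu+1}\geq C_2\,p^\alpha\left(\frac{p+1}2\right)^\alpha p^{r\alpha}\geq C_2\,p^{(r+2-\log_p2)\alpha}.
\]
Since $\nu$ does not depend on $\alpha$, the theorem follows.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} shows that every single level has $O(\alpha\,p^{(r+1)\alpha})$ elements.
Keeping $e$ fixed in the proof above shows that, for $r\geq2$, the constant $r+1$ in this bound is optimal in the same sense.
\end{remark}

Theorems~\ref{main} and \ref{sharp} determine the best exponent that holds for all primes.
For an individual prime $p>2r+1$ they leave a gap of at most $\log_p2$.

\begin{question}
Fix $p$ and $r$.
What is the supremum of $\limsup_{\alpha\to\infty}\frac1\alpha\log_pK_\alpha$ over all diagonal sequences that satisfy a recurrence of order $r$?
\end{question}

\end{document}
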